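# A short proof of the Harms–Zamaraev theorem, and its extension to sign-rank 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harms and Zamaraev proved that a class of matrices of sign-rank 3, or of unit disk graphs, has constant randomized communication cost if and only if it excludes a large Greater-Than submatrix. We give a short elementary proof. It covers all matrices of sign-rank 4, so unit disk graphs need no separate treatment. It gives cost $O(k^2\log k)$ when the largest Greater-Than submatrix has order $k\ge2$. The same protocol also gives a short proof of their theorem on forbidden subdivided stars and long cycles.

## 1. Introduction

We identify a sign matrix with the bipartite graph $G=(X,Y,E)$ of its positive entries. We write $\sim$ for adjacency, $N(v)$ for the neighbourhood of $v$, and $\widetilde G$ for the bipartite complement. The *sign-rank* is the least $d$ for which there are vectors $u_x,v_y\in\mathbb R^d$ with $\langle u_x,v_y\rangle$ positive on edges and negative on non-edges.

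Alice holds $x\in X$, Bob holds $y\in Y$, and they must decide whether $x\sim y$. Let $\mathsf R(G)$ be the public-coin randomized communication cost, with error $1/3$. Let $\mathsf D^{\rm Eq}(G)$ be the deterministic cost with an oracle that tests whether a value of Alice's equals a value of Bob's. Sending a bit costs one query.

A *ladder* of length $m$ consists of $x_1,\dots,x_m\in X$ and $y_1,\dots,y_m\in Y$ with
$$x_i\sim y_j\iff i\le j .$$
This is a half-graph, or an $m\times m$ Greater-Than submatrix. Let $\lambda(G)$ be the greatest length of a ladder in $G$. Reversing the indices shows that $\lambda$ is symmetric in the two sides. Reversing and shifting by one shows that $\lambda(\widetilde G)\le\lambda(G)+1$. A class is *stable* if $\lambda$ is bounded on its adjacency matrices. Section 5 checks that this agrees with the definition in [HZ].

### Previous results

Harms and Zamaraev proved the following two theorems. Here $S_{s,t}$ is the subdivided star with $s$ legs of $t$ edges each.

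* **Main theorem** [HZ, Theorems 1.1 and 1.2]. A class of sign-rank at most 3, or a class of unit disk graphs, has $\mathsf R=O(1)$ if and only if it is stable. The stable classes even have $\mathsf D^{\rm Eq}=O(1)$, and so have implicit representations (adjacency labels of $O(\log N)$ bits for $N$-vertex graphs).
* **Technical theorem** [HZ, Theorem 1.4]. A stable class of bipartite graphs has $\mathsf D^{\rm Eq}=O(1)$ if it excludes, as induced subgraphs, either some $S_{s,t}$ and its bipartite complement, or all sufficiently long cycles and their bipartite complements.

For general matrices of sign-rank 4, they obtained constant cost only under the stronger assumption that some $K_{t,t}$ is excluded, using [CH]. They also showed that some stable classes of sign-rank 5 have unbounded $\mathsf D^{\rm Eq}$. Göös, Harms, Richter and Sofronova [GHRS] have since shown that point–line incidence, which is stable and has bounded sign-rank, has unbounded $\mathsf R$. I know of no other proof of the two theorems, and of no earlier resolution of the stable sign-rank 4 case.

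### Results

**Theorem 1.** *If $G$ has sign-rank at most 4 and $\lambda(G)\le k$, where $k\ge2$, then*
$$\mathsf D^{\rm Eq}(G)\le 1+k\bigl(4(k+6)^{k+1}+2\bigr)\qquad\text{and}\qquad \mathsf R(G)=O(k^2\log k).$$

**Corollary 2.** *A class of matrices or graphs of sign-rank at most 4, in particular any class of unit disk graphs, has $\mathsf R=O(1)$ if and only if it is stable. In that case it has $\mathsf D^{\rm Eq}=O(1)$ and an implicit representation.*

**Theorem 3.** *Let $G$ be bipartite with $\lambda(G)\le k$. Suppose that each of $G$ and $\widetilde G$ either has no induced $S_{s,t}$ or has no induced cycle of length at least $t$. Then $\mathsf D^{\rm Eq}(G)$ is bounded by a function of $k,s,t$.*

Corollary 2 contains the main theorem of [HZ], and Theorem 3 contains the technical theorem. The extension to sign-rank 4 and the polynomial bound on $\mathsf R$ are new. For $\mathsf D^{\rm Eq}$, sign-rank 4 is best possible, by the example in [HZ].

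### What is simpler, and what is borrowed

In [HZ], the main theorem is deduced from the technical theorem. That route uses:

* the Gyárfás decomposition, with two lemmas about it from [OPS];
* a Ramsey argument;
* an analysis of edge-asteroid triples in point–halfplane incidence graphs;
* for unit disk graphs, a grid decomposition and a structural result from [AZ].

Our proof of the main theorem uses none of these. It consists of a two-step protocol (Lemma 4), a convexity observation (Lemma 5), and a greedy counting argument (Lemma 6), which is the main new idea. The upper bound needs only textbook facts about polytopes. As in [HZ], the necessity of stability is the standard lower bound for Greater-Than.

Induction on the size of a half-graph, alternating between a graph and its complement, is used in [OPS, HZ]. The argument for Lemma 5 appears in [HZ, Appendix A], where it is used to count edges in $K_{2,s}$-free graphs. We give it in full.

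Theorem 3 needs one more lemma (Lemma 7), which is not used for Theorem 1. It keeps Gyárfás's path idea [Gy] and a Ramsey colouring from [HZ], but works with single vertices in place of bags. One configuration then yields both the star and the cycle, and no lemma of [OPS] is needed.

## 2. The protocol

Call a bipartite graph **$\ell$-guessable** if each vertex $v$ can be given at most one designated neighbour $p(v)$, and a list $L(v)$ of at most $\ell$ vertices, so that
$$u\sim v\quad\Longrightarrow\quad p(u)\in L(v)\ \text{ or }\ p(v)\in L(u).$$

In such a graph the players can run the following *test*, using $2\ell$ queries. They compare $p(x)$ with each entry of $L(y)$, and $p(y)$ with each entry of $L(x)$. Missing values are replaced by dummies that never match. If there is no match, then $x\not\sim y$. If there is a match, then *both players know one and the same vertex that is adjacent to $x$ or to $y$*.

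**Lemma 4.** *Let $k,\ell\ge1$. Suppose $\lambda(G)\le k$ and every induced subgraph of $G$ and of $\widetilde G$ is $\ell$-guessable. Then $\mathsf D^{\rm Eq}(G)\le k(4\ell+2)$ and $\mathsf R(G)=O(k\log(2k\ell))$.*

*Proof.* Say that an edge $ab$, with $a\in X$ and $b\in Y$, is *separating* if exactly one of $a\sim y$ and $x\sim b$ holds. If both players know a separating edge, and which of the two holds, they can pass to an induced subgraph with smaller $\lambda$ that still contains $x$ and $y$:

* If $a\sim y$ and $x\not\sim b$, they pass to $G[X\setminus N(b),\,N(a)]$. Any ladder there extends to a longer ladder in $G$ by putting $a,b$ first.
* If $a\not\sim y$ and $x\sim b$, they pass to $G[N(b),\,Y\setminus N(a)]$. Any ladder there extends by putting $a,b$ last.

The following round uses at most $4\ell+2$ queries, and finds either the answer or a separating edge.

1. Run the test in $G$. If there is no match, output "non-adjacent". Otherwise extend the vertex found, by a fixed rule, to an edge $ab$. At least one of $a\sim y$ and $x\sim b$ holds, and the players exchange two bits to learn which. If only one holds, $ab$ is separating.
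2. If both hold, run the test in the bipartite complement of $G[N(b),N(a)]$, which contains $x$ and $y$. If there is no match, output "adjacent". Otherwise the players learn either some $a'\in N(b)$ with $a'\not\sim y$, or some $b'\in N(a)$ with $x\not\sim b'$. Then $a'b$, respectively $ab'$, is separating.

A graph with $\lambda=0$ has no edges, so $k$ rounds suffice.

For the randomized bound, implement each test by hashing. Each player sends a fresh public random hash of their designated neighbour, of length $\lceil\log_2(12k\ell)\rceil$. The other player replies whether it matches the hash of a list entry. The error-free run makes at most $4k\ell$ comparisons, so the probability of any false match is at most $1/3$. ∎

## 3. Sign-rank 4

A *halfspace* is a set $\{f>0\}$, where $f:\mathbb R^3\to\mathbb R$ is affine.

**Lemma 5.** *Every finite family of points in $\mathbb R^3$ can be ordered so that each point $x$ has a set $P(x)$ of at most 5 earlier points with the following property:*

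$$\text{every halfspace that contains $x$ and some earlier point meets $P(x)$.}\tag{$*$}$$

*Proof.* It suffices to choose the last point $x$ and its set $P(x)$. The other points are then ordered by induction.

Suppose some $x$ lies in the convex hull of the other points. By Carathéodory's theorem it lies in the convex hull of at most 4 of them. Take these as $P(x)$. A halfspace that misses them also misses $x$.

Otherwise the points are the vertices of a polytope of dimension at most 3. Its graph is planar, so some vertex $x$ has at most 5 neighbours. Take these as $P(x)$. The vertices in a halfspace $\{f>0\}$ induce a connected subgraph: from each of them an $f$-increasing edge path leads to the face maximizing $f$, and the graph of that face is connected. This gives $(*)$. ∎

**Lemma 6.** *Let $G$ be the incidence graph of finite families $X$ of points and $Y$ of halfspaces in $\mathbb R^3$. If $\lambda(G)\le k$, then $G$ is $(k+5)^k$-guessable.*

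*Proof.* Order $X$ as in Lemma 5. Let $p(y)$ be the first point of $X$ in the halfspace $y$, if there is one, and put
$$L(x)=\{p(y):y\in Y,\ x\in y\}.$$
No other lists or designated neighbours are needed. It remains to bound $|L(x)|$.

Put $D=k+5$, and suppose $|L(x_0)|\ge D^k$. Choose a family $F_0\subseteq Y$ of $D^k$ halfspaces that contain $x_0$ and have distinct first points. For $i=1,\dots,k$:

> let $x_i$ be the first point that lies in at least $|F_{i-1}|/D$ members of $F_{i-1}$, and let $F_i$ consist of the members of $F_{i-1}$ that contain $x_i$.

The point $x_{i-1}$ lies in every member of $F_{i-1}$, so $x_i$ exists and $x_i\le x_{i-1}$. Also $|F_i|\ge D^{k-i}$.

Fix $i\in\{1,\dots,k\}$ and put
$$S=\bigl(P(x_i)\cup\{x_{i+1},\dots,x_k\}\bigr)\setminus\{x_i\}.$$
This set has at most $D-1$ points. They are all earlier than $x_i$, so each lies in fewer than $|F_{i-1}|/D$ members of $F_{i-1}$.

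By $(*)$, a halfspace that contains any of $x_i,\dots,x_k$ either meets $S$ or has first point $x_i$. At most one member of $F_{i-1}$ has first point $x_i$. So the number of members containing any of $x_i,\dots,x_k$ is strictly less than
$$(D-1)\frac{|F_{i-1}|}{D}+1\le|F_{i-1}|,$$
where we used $|F_{i-1}|\ge D$. Hence some $y_{i-1}\in F_{i-1}$ contains none of $x_i,\dots,x_k$. Like every member of $F_{i-1}$, it contains $x_0,\dots,x_{i-1}$.

Finally, take any $y_k\in F_k$. For $0\le i,j\le k$, we have $x_i\in y_j$ exactly when $i\le j$. This is a ladder of length $k+1$, a contradiction. ∎

**Proof of Theorem 1.** Take vectors $u_x,v_y\in\mathbb R^4$ representing $G$. After a generic rotation and positive rescaling, $u_x=(z_x,\pm1)$ with $z_x\in\mathbb R^3$. Alice sends her sign $\sigma$, and the players discard the rows with the other sign.

On the remaining rows, $G$ is the incidence graph of the points $z_x$ and the halfspaces $\{z:\langle(z,\sigma),v_y\rangle>0\}$. Likewise, $\widetilde G$ is the incidence graph of the same points and the opposite halfspaces. All induced subgraphs of these two graphs are again such incidence graphs, and have $\lambda\le k+1$. By Lemma 6, we may apply Lemma 4 with $\ell=(k+6)^{k+1}$. ∎

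## 4. Subdivided stars and long cycles

The hypotheses of Theorem 3 pass to induced subgraphs, and $\lambda(\widetilde G)\le k+1$. So the theorem follows from Lemma 4 and the next lemma.

**Lemma 7.** *For all $k,s,t\ge1$ there is $\ell$ such that every bipartite graph $G$ with $\lambda(G)\le k$ either is $\ell$-guessable, or contains both an induced $S_{s,t}$ and an induced cycle of length at least $t$.*

*Proof.* We may assume that $G$ is connected. Build a spanning tree by marking a root and calling the following procedure on it.

> Visit($w$): mark all unmarked neighbours of $w$ and make them children of $w$. Then visit these children one after another.

Let $p(u)$ be the parent of a non-root vertex $u$. Count each vertex as its own ancestor. The tree has two properties.

**(a)** *The only ancestor of $u$ adjacent to $u$ is its parent.* An earlier ancestor adjacent to $u$ would have marked it first.

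**(b)** *If $u\sim v$ and $v$ is visited before $u$, then $p(u)$ is an ancestor of $v$.* Just after $v$ creates its children, $u$ is marked but not yet visited. So Visit($p(u)$) is in progress. The calls in progress are exactly those of the ancestors of $v$.

By (b), we may take
$$L(v)=\{p(u): u\sim v\text{ and $p(u)$ is an ancestor of }v\},$$
provided these lists are short. By Ramsey's theorem, choose $r$ so that every $(t+1)$-colouring of the pairs of an $r$-set has a monochromatic subset of size $\max(s,k+2)$. Put $\ell=(t+1)(r+2)$, and suppose $|L(v)|>\ell$ for some $v$.

Let $h_0,\dots,h_n=v$ be the tree path from the root to $v$. It is induced, by (a). For each $h_i\in L(v)$, choose a child $a_i$ of $h_i$ with $a_i\sim v$. By (a), the first neighbour of $a_i$ on the path is $h_i$. The $a_i$ are distinct, and they are pairwise non-adjacent because $G$ is bipartite.

Discard the indices $i<t$ and $i>n-3$, and keep every $(t+1)$st remaining index. At least $r$ indices survive. For each of them, $a_i$ is off the path, since $h_{i+1}\not\sim v$. Consider the *legs*
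$$a_i,\ h_i,\ h_{i-1},\ \dots,\ h_{i-t+1}.$$
They are disjoint induced paths, and $a_i$ is the only neighbour of $v$ in its leg. The only possible edges between different legs are $a_ih_{j-c}$ with $i<j$ and $0\le c<t$. Colour the pair $i<j$ by the least $c$ for which this edge is present, or by "none". Take a monochromatic set $J$ of size $\max(s,k+2)$.

Suppose its colour is a number $c$. For $i,j\in J$, we then have $a_i\sim h_{j-c}$ exactly when $i\le j$ (if $c=0$), or exactly when $i<j$ (if $c>0$). Either way there is a ladder of length $|J|-1>k$, which is impossible.

So the colour is "none". Then $v$ and any $s$ of the legs indexed by $J$ induce $S_{s,t+1}$, which contains an induced $S_{s,t}$.

For the cycle, take $i<j$ in $J$, and let $m\le j$ be largest with $a_i\sim h_m$. Then $i\le m\le j-t$, and
$$v,\ a_i,\ h_m,\ h_{m+1},\ \dots,\ h_j,\ a_j$$
is an induced cycle of length at least $t+4$. ∎

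## 5. Conventions, and the proof of Corollary 2

Only routine translations remain.

**Stability.** In [HZ], a class is stable if it has no arbitrarily long *chains*. A chain consists of distinct vertices $a_1,\dots,a_m,b_1,\dots,b_m$ with $a_i\sim b_j$ and $a_j\not\sim b_i$ for all $i<j$. A chain of length $2m$ gives a ladder of length $m$, namely $x_i=a_{2i-1}$ and $y_i=b_{2i}$. In a bipartite graph, a ladder is already a chain.

For a general graph, consider a ladder of length $m$ in its adjacency matrix, with the diagonal filled in arbitrarily. By symmetry of the matrix, at most one index has $x_i=y_i$. Discard it. Each other pair $\{x_i,y_i\}$ meets at most two other pairs, so we can choose at least $(m-1)/3$ disjoint pairs. These form a chain. Thus the two notions of stability agree, whatever the diagonal is.

**Graphs.** The sign-rank of a general graph is defined in [HZ] with no condition on the diagonal. Perturb the representing vectors so that the diagonal inner products are nonzero, and apply Theorem 1 to the resulting sign matrix. One extra query handles the case $x=y$. So stable classes of sign-rank at most 4 have $\mathsf D^{\rm Eq}=O(1)$, and hence $\mathsf R=O(1)$ by hashing.

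**Unit disk graphs.** Distinct vertices with centres $q,w\in\mathbb R^2$ are adjacent exactly when $\|q-w\|^2<c$. We may choose the threshold $c$ to differ from all the squared distances. Since
$$c-\|q-w\|^2=\bigl\langle(q_1,q_2,\|q\|^2,1),\ (2w_1,2w_2,-1,c-\|w\|^2)\bigr\rangle,$$
the sign-rank is at most 4.

**Necessity of stability.** The $m\times m$ Greater-Than matrix has $\mathsf R=\Omega(\log\log m)$ [BW, Vi]. So a class that is not stable has unbounded $\mathsf R$.

**Implicit representations** (as in [HWZ, HZ]). An Equality protocol of cost $c$ is a binary tree with fewer than $2^c$ query nodes. Each node compares a function of $x$ with a function of $y$. On an $N$-vertex graph, the values at each node can be renumbered to lie in $\{1,\dots,2N\}$. Label each vertex with the tree, its leaf outputs, and the vertex's values at every node in both roles. These labels have $O(2^c\log N)$ bits, and two labels suffice to simulate the protocol. ∎
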